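\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\title{Exact marginality and convergence of rolling tachyons\\ on separated branes and antibranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A D-brane and an anti-D-brane at subcritical distance in superstring theory admit a rolling tachyon deformation, whose marginality has been checked for the first two of an infinite sequence of resonances. We show that it is exactly marginal at every subcritical distance. With a supersymmetric point splitting, the disk amplitudes are given at each order by absolutely convergent integrals, need no counterterm beyond the quadratic contact term, and satisfy the super-Virasoro gluing conditions. We then prove that the perturbative expansion of the boundary state has a non-zero radius of convergence. The same results hold for superpositions of growing modes along one spatial direction, and for collinear stacks of branes and antibranes. With two directions, marginality can fail at third order.
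\end{abstract}

\section{Introduction}

The decay of a brane-antibrane pair~\cite{Sen98} is one of the few time-dependent processes of string theory that can be followed on the worldsheet. For coincident branes it is described by the rolling tachyon boundary conformal field theories~\cite{Sen02}. In particular, the disk partition function of the `half S-brane', in which the tachyon grows exponentially from the top of its potential, can be computed to all orders and summed~\cite{LNT}.

Much less is known when the branes are at a distance $2\pi|r|$ from each other (we set $\alpha'=1$). The stretched string is tachyonic for $|r|<r_c=1/\sqrt2$, and its growing mode is $e^{\omega X^0}$ with $\omega^2+r^2=1/2$. Bagchi and Sen~\cite{BS} showed that this deformation is exactly marginal for $|r|<1/2$, where its operator products are integrable, and they studied the first terms of the series for the pressure. At larger distances, $2n$ tachyons can fuse into the operator $e^{2n\omega X^0}$, which has dimension one when $\omega=1/(2n)$. These resonances accumulate at $r_c$, and each of them could break conformal invariance.

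Isra\"el and Kiefer~\cite{IK} included the contact term required by worldsheet supersymmetry and found by direct computation that the resonances $n=1$ and $n=2$ cancel. This gives vanishing beta-functions to all orders for $|r|<\sqrt{17}/6$, and through fifth order beyond. They conjectured that all the other resonances cancel as well. They also found a residual power divergence for $|r|>\sqrt7/4$, and expected that a growing number of counterterms would be needed as $|r|\to r_c$. The existence of the conformal theory in the whole tachyonic range is asserted again in the thesis~\cite{Kiefer}, which contains this work. We are not aware of a derivation that controls the integrals at arbitrary order. Nor do we know of a convergence result for the series at any $r\neq0$.

In this paper we obtain the following results, for every $|r|<r_c$.
\begin{enumerate}
\item[(i)] With supersymmetric point splitting, the disk amplitudes of all closed string states are finite at every order. No higher contact term is needed, and all beta-functions vanish.
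\item[(ii)] The resulting boundary state obeys the super-Virasoro gluing conditions.
\item[(iii)] Its perturbative expansion converges for $|\lambda^+\lambda^-|e^{2\omega x^0}<c\,\omega^{10}$, where $\lambda^\pm$ are the tachyon couplings and $c>0$ is an absolute constant. The domain is the same for all closed string states.
\end{enumerate}
The first two statements prove the conjecture of~\cite{IK}. The third turns the formal series into an actual solution at early times.

The proofs use only one inequality on the charges of the vertex operators. They therefore extend to any finite sum of growing modes that depends on one worldvolume coordinate, and to any number of branes and antibranes placed along a line. For inhomogeneous profiles, marginality had been shown for a cosine of wave number below $1/2$~\cite{BS}, and finiteness for a linear profile~\cite{FT}.

Several ingredients are borrowed. That supersymmetry should remove the divergences of a collision goes back to Green and Seiberg~\cite{GS}, and this was the guiding idea of~\cite{IK}. A cutoff on the superspace distance was used for renormalization group flows at low orders in~\cite{GH}. The same distance is the natural integration variable near a degeneration of a super Riemann surface~\cite{Witten}. Our estimates use the decomposition of a Coulomb kernel into indicator functions~\cite{FdL}, and are in the spirit of stability bounds for Coulomb gases~\cite{Frohlich}. What we add is an explicit majorant that covers all nested collisions at once and can be made uniform in the order.

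The paper is arranged as follows. Section~\ref{sec:action} defines the regulated amplitudes, and section~\ref{sec:finite} shows that they are finite. Section~\ref{sec:beta} deals with the beta-functions and the gluing conditions. Convergence is established in section~\ref{sec:conv}, and more general backgrounds are treated in section~\ref{sec:general}. We end with a discussion. The two estimates needed for convergence are derived in the appendices.

\section{Worldsheet action and disk amplitudes}
\label{sec:action}

In this section we recall the boundary interaction, in the normalization of~\cite{IK}, and specify the regularization.

\subsection{Boundary interaction in superspace}

The boundary of the disk has coordinates $(t,\theta)$, with $D=\partial_\theta+\theta\partial_t$. Once the boundary Fermi superfields of~\cite{KL,TTU} are integrated out, the interaction is the superspace path-ordered exponential of
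\begin{equation}\label{pair}
\mathbb T=\frac{\lambda^+}{2\pi}\,\sigma^+\,\mathbb T^+ +\frac{\lambda^-}{2\pi}\,\sigma^-\,\mathbb T^-\,,\qquad
\mathbb T^\pm=e^{\omega\mathbb X^0\pm ir\tilde{\mathbb X}}\,,
\end{equation}
see also appendix C of~\cite{IK}. Here $\tilde{\mathbb X}$ is the dual of the superfield along which the branes are separated.

It costs nothing to allow a finite sum
\begin{equation}\label{general}
\mathbb T=\sum_\kappa\frac{\lambda_\kappa}{2\pi}\,E_\kappa\,
e^{\omega_\kappa\mathbb X^0+i\vec p_\kappa\cdot\vec{\mathbb Y}+i\vec r_\kappa\cdot\tilde{\mathbb X}}\,,\qquad \omega_\kappa>0\,.
\end{equation}
The $\vec{\mathbb Y}$ are the worldvolume directions. The elementary Chan-Paton matrix $E_\kappa$ describes a string going from a brane to a parallel antibrane, or conversely, whose endpoints differ by $2\pi\vec r_\kappa$. To each mode we attach the charge
\begin{equation}
\alpha_\kappa=\sqrt2\,(\omega_\kappa,\vec p_\kappa,\vec r_\kappa)\,.
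\end{equation}
Charges are contracted with the \emph{Euclidean} metric, and the mass-shell condition is $|\alpha_\kappa|^2=1$.

Let $\omega$ be the smallest of the $\omega_\kappa$, and set $b=2\omega^2\in(0,1]$. We assume that any $m$ consecutive vertices with a non-zero Chan-Paton product obey
\begin{equation}\label{H}
|\alpha_1+\dots+\alpha_m|^2\ \geqslant\
\begin{cases} b\,m^2 & m\ \text{even},\\ b\,m^2+1-b & m\ \text{odd}.\end{cases}
\end{equation}
For the profile~\eqref{pair} the matrices $\sigma^+$ and $\sigma^-$ must alternate and $2r^2=1-b$, so~\eqref{H} holds with equality. Other cases are given in section~\ref{sec:general}.

\subsection{Free field correlators}

Consider $N$ vertices at $0\leqslant t_1<\dots<t_N<2\pi$, and write
\begin{equation}
\hat t_{ki}=t_k-t_i-\theta_k\theta_i\,,\qquad s_{ik}=\alpha_i\cdot\alpha_k\,.
\end{equation}
A closed string Fock state $\Psi$, of real transverse momentum $\vec p_\perp$, is inserted at the center of the disk. The Neumann zero modes $x^0$ and $\vec y_0$ are left unintegrated. Wick's theorem gives
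\begin{equation}\label{F}
\mathcal F[\Psi]=e^{\sum_j(\omega_jx^0+i\vec p_j\cdot\vec y_0)}\;P_\Psi\;e^{i\vec p_\perp\cdot\bar x}\prod_{i<k}\hat S_{ki}^{\,s_{ik}}\,.
\end{equation}
Here $\bar x$ is the transverse position averaged over the boundary, which is affine in the $t_j$ with slopes $\pm\vec r_j$. The factor $P_\Psi$ is a fixed polynomial in finitely many of the modes $\sum_j\alpha_je^{-int_j}$ and $\sum_j\alpha_j\theta_je^{-int_j}$. In the two closed string sectors,
\begin{equation}\label{Shat}
\begin{aligned}
\text{NS-NS:}\quad \hat S_{ki}&=2\sin\tfrac{t_k-t_i}{2}-\theta_k\theta_i
=2\sin\tfrac{\hat t_{ki}}{2}-\theta_k\theta_i\big(1-\cos\tfrac{\hat t_{ki}}2\big)\,,\\
\text{R-R:}\quad \hat S_{ki}&=2\sin\tfrac{\hat t_{ki}}{2}\,.
\end{aligned}
\end{equation}
In both cases $\hat S_{ki}/\hat t_{ki}$ is smooth and invertible for $|t_k-t_i|<2\pi$.

\subsection{Point splitting and contact term}

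Set $(t_{N+1},\theta_{N+1})=(t_1+2\pi,\mp\theta_1)$, with the upper sign in the NS-NS sector. The regulated amplitude at order $N$ is
\begin{equation}\label{AN}
\mathcal A^\varepsilon_N[\Psi]=\sum_{\kappa_1,\dots,\kappa_N}\Tr(E_{\kappa_N}\cdots E_{\kappa_1})
\int\prod_{j=1}^N\frac{\lambda_{\kappa_j}\di t_j}{2\pi}\,\di^N\theta\;
\prod_{j=1}^N\chi\Big(\frac{\hat t_{j+1,j}}{\varepsilon}\Big)\,\mathcal F[\Psi]\,,
\end{equation}
with $\int\di^N\theta\,\theta_N\cdots\theta_1=1$. Only even $N$ contribute, and the trace is a supertrace in the R-R sector. The integrand is invariant under cyclic relabeling, so $t=0$ is not a boundary of the integration region. The cutoff $\chi(x)$ is either $\Theta(x-1)$, or a smooth function equal to $0$ for $x\leqslant1$ and to $1$ for $x\geqslant2$.

For the sharp cutoff, each factor in~\eqref{AN} equals
\begin{equation}
\Theta(t_{j+1}-t_j-\varepsilon)-\theta_{j+1}\theta_j\,\delta(t_{j+1}-t_j-\varepsilon)\,.
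\end{equation}
In components, this is ordinary point splitting together with the contact term
\begin{equation}\label{contact}
\frac{\lambda^+\lambda^-}{4\pi^2}\oint\di t\,\Big[\sigma^+\sigma^-\,T^+(t+\varepsilon)T^-(t)+\sigma^-\sigma^+\,T^-(t+\varepsilon)T^+(t)\Big]
\end{equation}
in the action, where $T^\pm$ are the bottom components of $\mathbb T^\pm$. Its leading part, $\varepsilon^{1-4r^2}e^{2\omega X^0}$, is the contact term of~\cite{IK}. As a check of the signs, the second-order partition function is
\begin{equation}
-\frac{\lambda^+\lambda^-e^{2\omega x^0}}{2\pi}\left[(2b-1)\int_\varepsilon^{2\pi-\varepsilon}\!\!\di t\,\big(2\sin\tfrac t2\big)^{2b-2}+2\big(2\sin\tfrac\varepsilon2\big)^{2b-1}\right]
\ \longrightarrow\ -\frac{\Gamma(2b)}{\Gamma(b)^2}\,\lambda^+\lambda^-e^{2\omega x^0},
\end{equation}
in agreement with~\cite{IK}.

\section{Perturbative integrals at arbitrary order}
\label{sec:finite}

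In this section we show that~\eqref{AN} has a limit as $\varepsilon\to0$. The idea is to integrate over the odd variables while holding fixed the superspace distances between neighbors, rather than the positions. The remaining integral then converges absolutely.

\subsection{Gap coordinates}

We first take $N$ ordered vertices in a bounded interval. The integrand is $\Phi\prod_{i<k}\hat t_{ki}^{\,s_{ik}}$, where $\Phi$ is any smooth function of the $(t_j,\theta_j)$. We use as coordinates $(t_1,\theta_1)$ and the gaps
\begin{equation}
u_j=\hat t_{j+1,j}\,,\qquad\eta_j=\theta_{j+1}-\theta_j\,,\qquad j=1,\dots,N-1\,.
\end{equation}
This change of variables is triangular, with unit Berezinian. From now on the $u_j$ are real variables, and the cutoff $\prod_j\chi(u_j/\varepsilon)$ contains no odd variable.

Iterating the identity $\hat t_{31}=\hat t_{32}+\hat t_{21}+(\theta_3-\theta_2)(\theta_2-\theta_1)$ gives
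\begin{equation}\label{compose}
\hat t_{ki}=y_{ki}+\sum_{i\leqslant j<l<k}\eta_l\eta_j\,,\qquad y_{ki}=u_i+\dots+u_{k-1}\,.
\end{equation}
For two gaps $j<l$, let $d_{jl}=u_j+\dots+u_l$ be the length of the shortest segment that contains both. Whenever $\eta_l\eta_j$ appears in $\hat t_{ki}$ we have $d_{jl}\leqslant y_{ki}$. Expanding in the nilpotent terms, we obtain
\begin{equation}\label{expand}
\prod_{i<k}\hat t_{ki}^{\,s_{ik}}=\prod_{i<k}y_{ki}^{\,s_{ik}}\ \sum_Mc_M(u)\prod_{(j,l)\in M}\frac{\eta_l\eta_j}{d_{jl}}\,,
\end{equation}
where the $c_M$ are polynomials in the ratios $d_{jl}/y_{ki}\leqslant 1$, hence bounded. Since $\eta_j^2=0$, the sum runs over sets $M$ of \emph{disjoint} pairs of gaps. The components of $\Phi$ in the new coordinates are bounded as well.

\subsection{Power counting}
\label{sec:window}

We claim that, for every $M$,
\begin{equation}\label{key}
\prod_{i<k}y_{ki}^{\,s_{ik}}\prod_{(j,l)\in M}\frac1{d_{jl}}\ \leqslant\ C_N\prod_{j=1}^{N-1}u_j^{\,2b-1}\,.
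\end{equation}

To prove it, place the vertices on a line at mutual distances $y_{ki}$. Call a \emph{window} an interval $W=[z,z+\rho]$ with $0<\rho<1$, and give windows the measure $\di z\,\di\rho/\rho^2$. Those that contain a given segment of length $x$ have total measure
\begin{equation}\label{w}
w(x)=\int_0^1\frac{\di\rho}{\rho^2}\,(\rho-x)_+=
\begin{cases}-\ln x-1+x& x\leqslant1,\\ 0&x\geqslant1.\end{cases}
\end{equation}

Suppose that $W$ contains $m\geqslant1$ vertices, of total charge $A_W$. It then contains $g=m-1$ complete gaps, and at most $\lfloor g/2\rfloor$ pairs of $M$. Since the charges are unit vectors, the sum of $-s_{ik}$ over the pairs of vertices in $W$ is $\frac12(m-|A_W|^2)$. By~\eqref{H},
\begin{equation}\label{count}
\frac{m-|A_W|^2}{2}+\Big\lfloor\frac g2\Big\rfloor\ \leqslant\
\left\{\begin{array}{ll}g-\frac b2\,m^2& m\ \text{even}\\[2pt] g-\frac b2\,(m^2-1)&m\ \text{odd}\end{array}\right\}
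\ \leqslant\ (1-2b)\,g\,.
\end{equation}
The last step uses $(m-2)^2\geqslant0$ for even $m$, and $(m-1)(m-3)\geqslant0$ for odd $m$. Integrating over all windows gives
\begin{equation}\label{wineq}
-\sum_{i<k}s_{ik}\,w(y_{ki})+\sum_{(j,l)\in M}w(d_{jl})\ \leqslant\ (1-2b)\sum_jw(u_j)\,.
\end{equation}
The function $w(x)+\ln x$ is bounded on bounded intervals, so the exponential of~\eqref{wineq} is~\eqref{key}.

Combining~\eqref{expand} and~\eqref{key}, we arrive at the basic estimate
\begin{equation}\label{basic}
\left|\int\di\theta_1\,\di^{N-1}\eta\;\Phi\prod_{i<k}\hat t_{ki}^{\,s_{ik}}\right|\ \leqslant\ C_{N,\Phi}\prod_{j=1}^{N-1}u_j^{\,4\omega^2-1}\,.
\end{equation}
The right-hand side is integrable for any $\omega>0$.

\subsection{Removing the cutoff}
\label{sec:remove}

Among $N$ points on the circle, some gap is at least $2\pi/N$. We can therefore choose a smooth partition of unity in the $t_j$ such that, on each piece, one specified gap exceeds $\pi/N$. For small $\varepsilon$ this gap does not feel the cutoff, and we cut the circle there. By~\eqref{F} and~\eqref{Shat}, each piece then has the form considered above. The partition of unity, the bulk factors and the powers of $\hat S_{ki}/\hat t_{ki}$ are all included in $\Phi$.

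The cutoff differs from one only when some $u_j<2\varepsilon$. Hence~\eqref{basic} gives
\begin{equation}\label{limit}
\mathcal A_N^\varepsilon[\Psi]=\mathcal A_N[\Psi]+O\big(\varepsilon^{4\omega^2}\big)\,,
\end{equation}
where $\mathcal A_N$ is an absolutely convergent integral that does not depend on $\chi$.

For the profile~\eqref{pair}, the exponents are $s_{ik}=1$ or $2b-1$. If $b$ is made complex, the estimate holds locally uniformly with $b$ replaced by $\mathrm{Re}\,b$. The amplitudes are therefore analytic in $r$ throughout $|r|<r_c$, including at the points $\omega=1/(2n)$.

\section{Beta-functions and superconformal invariance}
\label{sec:beta}

In this section we deduce that the deformation is exactly marginal, compare with the fourth-order computation of~\cite{IK}, and derive the gluing conditions.

\subsection{Absence of resonances}

The function $\Phi$ in~\eqref{basic} is arbitrary. It may contain the contractions with any other bulk or boundary operators, as long as these are kept away from the colliding vertices. Thus no collision of tachyons produces a divergence, logarithmic or power-like, in any channel. No counterterm is generated, the bare couplings do not depend on $\varepsilon$, and all beta-functions vanish in the minimal subtraction scheme. This is statement (i).

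The mechanism is easy to see. In the fusion of $2n$ vertices, the coefficient of $e^{2n\omega X^0}$ is obtained by freezing $\Phi$ at the position of the first vertex. By~\eqref{compose}, what is left is an even function of $2n-1$ odd variables $\eta_j$. Its Berezin integral vanishes at each value of the gaps. The floor function in~\eqref{count} keeps track of this cancellation inside all the subclusters simultaneously.

As a check, take $n=2$ and set $a=4\omega^2$. In terms of three ordinary gaps $\delta_j$ with $\delta_1+\delta_2+\delta_3=1$, the four-tachyon integrand in appendix B of~\cite{IK} is
\begin{equation}
(a-1)^2\big(\delta_1^{a-2}\delta_2^{a}\delta_3^{a-2}+\delta_1^{a}\delta_2^{a-2}\delta_3^{a}\big)+\big(2(a-1)^2-1\big)(\delta_1\delta_2\delta_3)^{a-1}\,.
\end{equation}
Its integral over the simplex, continued from $a>1$, is
\begin{equation}
\frac{\Gamma(a)^3}{\Gamma(3a)}\Big[a(3a-1)+\frac{a(a-1)}3+2(a-1)^2-1\Big]=\frac{(4a-1)(4a-3)}{3}\,\frac{\Gamma(a)^3}{\Gamma(3a)}\,.
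\end{equation}
It vanishes at the resonance $a=1/4$, as it should.

There is no conflict with the power divergence $\varepsilon^{4a-1}e^{4\omega X^0}$ reported in~\cite{IK}. The contact term used there is the average of the two orderings of $T^+$ and $T^-$, multiplied by the identity matrix. It differs from~\eqref{contact} by a multiple of $\varepsilon^{a}\sigma^3\,\partial_t\tilde X\,e^{2\omega X^0}$ at leading order. This difference naively disappears with the cutoff. By dimensional analysis, however, its fusion with two more tachyons contributes to $e^{4\omega X^0}$ exactly at order $\varepsilon^{4a-1}$. With the supersymmetric assignment of Chan-Paton factors in~\eqref{contact}, eq.~\eqref{limit} shows that no divergence is left.

\subsection{Gluing conditions}

Let $\mathcal G$ be one of the generators $L_n-\bar L_{-n}$ or $G_n-i\zeta\bar G_{-n}$ that annihilate the unperturbed boundary states. Here $\zeta=\pm1$ is the spin structure, and the odd generators are multiplied by an odd parameter. On the boundary, $\mathcal G$ acts through the vector field
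\begin{equation}
\xi=f\,\partial_t+\tfrac12(Df)\,D\,,
\end{equation}
with $f(t,\theta)$ smooth and even. Each vertex is a superprimary of weight $1/2$, so the Ward identity of the free theory reads
\begin{equation}
\mathcal F[\mathcal G\Psi]=\sum_j\big(\xi_j+\tfrac12\partial_tf_j\big)\,\mathcal F[\Psi]\,,
\end{equation}
where momenta act as derivatives on the zero modes. Each term is a total derivative, because
\begin{equation}
\big(\xi+\tfrac12\partial_tf\big)F=\partial_t(fF)-\tfrac12D\big((Df)F\big)\,.
\end{equation}

We take a smooth cutoff and integrate by parts in~\eqref{AN}. The terms at $t=0$ and $t=2\pi$ cancel by cyclicity, so only the variation of the cutoff remains. The gaps transform as
\begin{equation}
(\xi_j+\xi_{j+1})\,u_j=f_{j+1}-f_j+\tfrac12\,(Df_{j+1}+Df_j)\,\eta_j\,.
\end{equation}
At $u_j=0$ one has $f_{j+1}=f_j+\eta_jDf_j$, and the right-hand side vanishes because $Df_j$ is odd. It is therefore equal to $u_jg_j$ with $g_j$ smooth. It follows that $\mathcal A_N^\varepsilon[\mathcal G\Psi]$ is a sum over $j$ of integrals of the form~\eqref{AN}, in which the $j$-th cutoff factor is replaced by
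\begin{equation}
-\,g_j\,\frac{u_j}{\varepsilon}\,\chi'\Big(\frac{u_j}\varepsilon\Big)\,.
\end{equation}
The function $g_j$ can be absorbed in $\Phi$. The remaining factor is a bounded function of $u_j$ alone, supported on $\varepsilon\leqslant u_j\leqslant2\varepsilon$. By~\eqref{basic} each integral is $O(\varepsilon^{4\omega^2})$, and we conclude that
\begin{equation}\label{glue}
\mathcal A_N[\mathcal G\Psi]=0\qquad\text{for all }N,\ \Psi\text{ and }\mathcal G\,.
\end{equation}
This is statement (ii).

\section{Convergence of the perturbative expansion}
\label{sec:conv}

In this section we prove that
\begin{equation}\label{growth}
\big|\mathcal A_N[\Psi]\big|\ \leqslant\ C_\Psi\,N^{\ell}\,\Big(C\,\omega^{-5}\sum_\kappa|\lambda_\kappa|\,e^{\omega_\kappa x^0}\Big)^N\,,
\end{equation}
where $C_\Psi$ and $\ell$ depend on $\Psi$ but not on $N$. Throughout, $C$ denotes an absolute constant that may change from line to line.

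The estimate~\eqref{basic} is not enough for this purpose, since its constant is not controlled at large $N$. We will use the cancellations of section~\ref{sec:finite} only at distances below the mean spacing. The combinatorial cost of doing so is large only where many vertices crowd together, and it is compensated there by their Coulomb repulsion.

\subsection{Decomposition into cells}

We may take $N\geqslant8$. We fix the sequence $\kappa_1,\dots,\kappa_N$ and strip off the couplings and the zero-mode factor. Set $x=Nt/2\pi$ and rescale $\theta$ by $\sqrt{N/2\pi}$, so that the circle has length $N$ and the measure becomes $(2\pi N)^{-N/2}\,\di^Nx\,\di^N\theta$. We write $\hat x_{ki}=x_k-x_i-\theta_k\theta_i$.

Divide the circle into the cells $[q,q+1]$, $q=0,\dots,N-1$, and let $n_q$ be the number of vertices in cell $q$. There are at most $4^N$ choices of the $n_q$. We regard the endpoints of the cells as additional points, with no charge and with $\theta=0$. Cell $q$ then has $n_q+1$ gaps $(u_j,\eta_j)$, which obey
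\begin{equation}
\sum_{j\in q}u_j=1-\nu_q\,,\qquad\nu_q=\sum_{j\in q}\theta_{j+1}\theta_j\,.
\end{equation}
We keep the $\theta$'s as odd coordinates and substitute
\begin{equation}\label{subst}
u_j=(1-\nu_q)\,v_j\,,\qquad v_j>0\,,\qquad\sum_{j\in q}v_j=1\,.
\end{equation}
The Jacobian is $J=\prod_q(1-\nu_q)^{n_q}$. A vertex $k$ in cell $q$ is now located at
\begin{equation}
x_k=y_k+\delta_k\,,\qquad y_k=q+\sum_jv_j\,,\qquad\delta_k=\sum_j\big(\theta_{j+1}\theta_j-\nu_qv_j\big)\,,
\end{equation}
where the sums run over the gaps of the cell to the left of $k$.

With a smooth cutoff this substitution produces no boundary term. Indeed, the integrand vanishes near collisions, and at the ends of the cells $\Theta((1-\nu_q)v_j)=\Theta(v_j)$. We show at the end of appendix~\ref{app:berezin} that the cutoff can then be removed under the integral sign.

\subsection{Bound at order $N$}

Let $y_{ki}=y_k-y_i$. We separate the Koba-Nielsen factor into its numerical part and a remainder,
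\begin{equation}
\prod_{i<k}\hat S_{ki}^{\,s_{ik}}=\mathcal F_0\prod_{i<k}R_{ki}^{\,s_{ik}}\,,\qquad
\mathcal F_0=\prod_{i<k}\Big(2\sin\frac{\pi y_{ki}}N\Big)^{s_{ik}}\,,\qquad
R_{ki}=\frac{\hat S_{ki}}{2\sin(\pi y_{ki}/N)}\,.
\end{equation}
In what follows, $M$ is a set of disjoint pairs of gaps, the two gaps of a pair lying in the same cell or in adjacent cells. As before, $d_{jl}$ is the length of the shortest arc that contains both gaps, now measured with the $v$'s.

In appendix~\ref{app:berezin} we show that there are absolute constants $h_0$ and $C_1$ such that, for $0<h\leqslant h_0$,
\begin{equation}\label{estA}
\left|\int\di^N\theta\;J\,P_\Psi\,e^{i\vec p_\perp\cdot\bar x}\prod_{i<k}R_{ki}^{\,s_{ik}}\right|
\leqslant C_\Psi N^\ell\,C^N\prod_q\Big[\Big(\frac{n_q}h\Big)^{n_q}e^{C_1h^2n_q^2}\Big]\ \max_M\prod_{(j,l)\in M}\frac1{d_{jl}}\,.
\end{equation}
In appendix~\ref{app:coulomb} we show that, for every $M$,
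\begin{equation}\label{estB}
\mathcal F_0\prod_{(j,l)\in M}\frac1{d_{jl}}\ \leqslant\ C^NN^{N/2}\prod_qe^{-b\,n_q^2/12}\prod_jv_j^{\,b-1}\,.
\end{equation}

We now multiply these bounds. The factor $N^{N/2}$ cancels against the measure. Choose $h^2=c_0b$, with $c_0=\min\big(h_0^2,1/(24C_1)\big)$. Since $n\,e^{-bn/24}\leqslant24/b$, a cell with $n$ vertices contributes at most
\begin{equation}
\Big(\frac nh\Big)^ne^{-bn^2/24}\int_{\text{simplex}}\prod_{j=0}^nv_j^{\,b-1}
\ \leqslant\ \Big(\frac{24}{hb}\Big)^n\frac{\Gamma(b)^{n+1}}{\Gamma((n+1)b)}
\ \leqslant\ 2(n+1)\Big(\frac{24}{hb^2}\Big)^n\,.
\end{equation}
Here we used $\Gamma(b)\leqslant1/b$ and $\Gamma(x)\geqslant1/(2x)$. There are $N$ cells and $\sum_qn_q=N$, so the product over cells, summed over the $n_q$, is at most $(Cb^{-5/2})^N$. Each Chan-Paton trace has modulus $0$ or $1$. Summing over the $\kappa_j$ gives~\eqref{growth}.

Consequently every component $\sum_N\mathcal A_N[\Psi]$ of the boundary state converges absolutely, and is analytic in the zero modes, in the region
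\begin{equation}\label{domain}
\sum_\kappa|\lambda_\kappa|\,e^{\omega_\kappa x^0}<\omega^5/C\,.
\end{equation}
This region contains all sufficiently early times. The series can be differentiated term by term, and $\mathcal G\Psi$ is a finite combination of Fock states, so the sum satisfies~\eqref{glue}. For the profile~\eqref{pair} only the product $\lambda^+\lambda^-$ enters, and we obtain statement (iii).

\section{Inhomogeneous profiles and several branes}
\label{sec:general}

In this section we give two further families that satisfy~\eqref{H}, to which all the previous results apply. We then show that some restriction on the profile is necessary.

\subsection{Dependence on one direction}

Consider $m$ vectors in a plane, all of length $L$, whose first components are at least $\sqrt b$. We claim that their sum $A$ obeys\footnote{The weaker statement that $|A|\geqslant L$ for odd $m$ is a well-known olympiad problem (IMO 1973).}
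\begin{equation}\label{planar}
|A|^2\geqslant bm^2\quad(m\text{ even})\,,\qquad|A|^2\geqslant bm^2+L^2-b\quad(m\text{ odd})\,.
\end{equation}
The polar angles satisfy $|\phi_j|\leqslant\phi_0<\pi/2$, where $L\cos\phi_0=\sqrt b$. The sum of all the vectors but the $j$-th lies in the same cone, at some angle $\phi'$. As a function of $\phi_j$, $|A|^2$ is non-decreasing in $\cos(\phi_j-\phi')$, with $|\phi_j-\phi'|<\pi$. Its minimum is thus reached at $\phi_j=\phi_0$ or $\phi_j=-\phi_0$. We can therefore move the vectors one by one to the edges of the cone without increasing $|A|$. If $m_\pm$ of them end up at $\pm\phi_0$, then $|A|^2=bm^2+(L^2-b)(m_+-m_-)^2$, which proves~\eqref{planar}.

\paragraph{Inhomogeneous decay of a separated pair.}
Take any finite sum of growing modes depending on one worldvolume coordinate,
\begin{equation}
\mathbb T^\pm=e^{\pm ir\tilde{\mathbb X}}\sum_\kappa c^\pm_\kappa\,e^{\omega_\kappa\mathbb X^0\pm ip_\kappa\mathbb Y}\,,\qquad\omega_\kappa^2+p_\kappa^2+r^2=\tfrac12\,.
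\end{equation}
The transverse components of the charges alternate. They contribute $2r^2$ to $|A|^2$ for odd $m$, and nothing for even $m$. The other two components obey~\eqref{planar} with $L^2=1-2r^2$. Adding the two contributions gives~\eqref{H}. For $r=0$, this extends the marginality of $e^{\omega X^0}\cos pY$ from the range $|p|<1/2$ of~\cite{BS} to all unstable wave numbers.

\paragraph{Collinear stacks.}
Take any number of parallel branes and antibranes at arbitrary points of a transverse line. Turn on homogeneous growing tachyons, with arbitrary couplings, on all the subcritical brane-antibrane strings. The charges $\sqrt2(\omega_\kappa,r_\kappa)$ are coplanar, and~\eqref{planar} with $L=1$ is~\eqref{H}.

\subsection{A resonance with two directions}

On a coincident pair, take
\begin{equation}
\mathbb T\propto\sigma^1\,e^{\omega\mathbb X^0}\sum_{j=1}^3\cos\big(\vec p_j\cdot\vec{\mathbb Y}\big)\,,\qquad
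\omega^2=\tfrac1{18}\,,\quad|\vec p_j|=\tfrac23\,,\quad\vec p_1+\vec p_2+\vec p_3=0\,.
\end{equation}
All these modes are on shell and growing. Three of them can fuse into $\sigma^1e^{3\omega\mathbb X^0}$, which is again on shell. The triples that do so are the orderings of $\pm(\vec p_1,\vec p_2,\vec p_3)$. They all have the same coupling, and $s_{ik}=-1/3$. By~\eqref{compose}, each contributes the same multiple of
\begin{equation}
\int\di u_1\,\di u_2\;(u_1u_2)^{-1/3}(u_1+u_2)^{-4/3}=\frac{\Gamma(2/3)^2}{\Gamma(4/3)}\int\frac{\di\rho}\rho\,,\qquad\rho=u_1+u_2\,.
\end{equation}
There is no subdivergence and no cancellation. The coupling of $\sigma^1e^{3\omega\mathbb X^0}$ thus has a non-zero beta-function at third order. Supersymmetry removes the resonances of even order, but those of odd order have to be excluded by kinematics.

\section{Discussion}

We have shown that the half S-brane on a separated brane-antibrane pair defines a superconformal boundary state at every subcritical distance. It needs only the quadratic contact term, depends analytically on the distance at each order, and is given at early times by a convergent series. In particular the disk partition function, which is identified with the on-shell Lagrangian in the approach of~\cite{KN,IK}, is an analytic function there. The same is true of the closed string sources, such as the pressure whose series was extrapolated in~\cite{BS}.

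A finite radius of convergence is the most that can hold for all $r$. At $r=0$ the partition function is $2/(1+\frac12\lambda^+\lambda^-e^{2\omega x^0})$~\cite{LNT}, which has a pole. In that case the sum extends to all real times. We have not shown that the same happens for $r\neq0$, so the final state of the decay remains undetermined. The domain~\eqref{domain} shrinks as $|r|\to r_c$, and we have no reason to think that the power $\omega^5$ is optimal.

Our results concern the beta-functions and the couplings to closed strings. Boundary operators inserted in the rolling background may still require their own renormalization, and we have not determined the open string spectrum. Finally, profiles that mix growing and decaying modes contain opposite charges and violate~\eqref{H}. This is consistent with the non-zero beta-function found in~\cite{IK} for the time-symmetric profile.

\appendix

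\section{Estimate of the Berezin integral}
\label{app:berezin}

We derive here the bound~\eqref{estA}.

\subsection*{A weighted norm}

Introduce a commuting symbol $e_{jl}$ for each pair of gaps lying in the same or in adjacent non-empty cells. Impose $e_{jl}e_{j'l'}=0$ whenever the two pairs share a gap. We work in the finite-dimensional algebra generated by the $e_{jl}$ and the $\theta_k$. The substitution $e_{jl}\to\eta_l\eta_j/d_{jl}$ is a homomorphism from this algebra to the Grassmann algebra.

Give each vertex and each gap of cell $q$ the weight $h/n_q$, with $h\leqslant1$. The weight of $\theta_k$ is that of its vertex, and the weight of $e_{jl}$ is the product of the weights of its two gaps. Define $\|F\|$ as the sum, over the monomials of $F$, of the modulus of the coefficient times the weight. This norm is submultiplicative, and
\begin{equation}
\|\nu_q\|\leqslant h^2\,,\qquad\|\delta_k\|\leqslant2h^2\,.
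\end{equation}

Each $\eta_j$ is a combination of at most two $\theta$'s of its own cell, with coefficients $\pm1$. A monomial can therefore contribute to the Berezin integral only if, after the substitution, it has exactly $n_q$ odd factors in each cell. Its weight is then $\prod_q(h/n_q)^{n_q}$. Hence
\begin{equation}\label{top}
\Big|\int\di^N\theta\,F\Big|\ \leqslant\ 2^N\,\|F\|\,\prod_q\Big(\frac{n_q}h\Big)^{n_q}\max_M\prod_{(j,l)\in M}\frac1{d_{jl}}\,.
\end{equation}

We have $\|J\|\leqslant(1+h^2)^N$. Each of the modes on which $P_\Psi$ depends has norm at most $C_\Psi N$. The nilpotent part of $\bar x$ has norm at most $C\sum_k\|\delta_k\|/N\leqslant C$. Thus $\|P_\Psi e^{i\vec p_\perp\cdot\bar x}\|\leqslant C_\Psi N^\ell$, and it remains to show that
\begin{equation}\label{goal}
\Big\|\prod_{i<k}R_{ki}^{\,s_{ik}}\Big\|\ \leqslant\ C^N\exp\Big(C_1h^2\sum_qn_q^2\Big)\,.
\end{equation}
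Let $S(x)=\frac N\pi\sin\frac{\pi x}N$. For a pair of vertices in the cells $q_i$ and $q_k$, let $d\leqslant N/2$ be the cyclic distance between these cells.

\subsection*{Nearby vertices}

Suppose $d\leqslant1$. We relabel cyclically if the short arc between the two vertices passes through $x=0$, so that $0<y_{ki}\leqslant2$. From~\eqref{compose} and~\eqref{subst},
\begin{equation}\label{near}
\frac{\hat x_{ki}}{y_{ki}}=1-\sum_j\frac{v_j}{y_{ki}}\,\nu_{q(j)}+\sum_{j<l}\frac{d_{jl}}{y_{ki}}\,e_{jl}\,,
\end{equation}
where the sums run over the gaps in the arc and $q(j)$ is the cell of gap $j$. The weights of these gaps add up to at most $4h$, so $\|\hat x_{ki}/y_{ki}-1\|\leqslant9h^2$.

By~\eqref{Shat}, in the NS-NS sector,
\begin{equation}
R_{ki}=\frac{\hat x_{ki}}{y_{ki}}\cdot\frac{y_{ki}}{S(y_{ki})}\left[\frac{S(\hat x_{ki})}{\hat x_{ki}}-\theta_k\theta_i\,\frac{1-S'(\hat x_{ki})}{\hat x_{ki}}\right].
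\end{equation}
The second term in the bracket is absent in the R-R sector. The functions $S(z)/z$ and $(1-S'(z))/z$ are analytic and bounded on $|z|\leqslant3$, uniformly in $N\geqslant8$, and the first is bounded away from zero there. For $h$ below an absolute constant $h_0$, it follows that $\|\ln R_{ki}\|\leqslant Ch^2$.

\subsection*{Distant vertices}

Suppose $d\geqslant2$. Then $S(y_{ki})\geqslant d/\pi$, $|S'|\leqslant1$, and all higher derivatives of $S$ are bounded by $\pi/N\leqslant C/d$. A Taylor expansion in the nilpotent variables gives
\begin{equation}
\ln R_{ki}=(\delta_k-\delta_i)\,\frac{S'(y_{ki})}{S(y_{ki})}-\theta_k\theta_i\,\frac{\varsigma(y_{ki})}{S(y_{ki})}+O\big(h^4/d^2\big)
\end{equation}
in norm, with $\varsigma=1$ in the NS-NS sector and $\varsigma=S'$ in the R-R sector. The derivatives of $S'/S$ and $1/S$ are bounded by $1/S^2$. We may therefore replace $y_{ki}$ by $q_k-q_i$, with an error $O(h^2/d^2)$.

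Define the antisymmetric $N\times N$ matrices
\begin{equation}
H_{qq'}=\frac{S'(q-q')}{S(q-q')}\,,\qquad\tilde H_{qq'}=\frac{\varsigma(q-q')}{S(q-q')}\,,
\end{equation}
with vanishing diagonal. Their entries are bounded, so the results for nearby and distant vertices combine into
\begin{equation}\label{lnR}
\ln R_{ki}=(\delta_k-\delta_i)H_{q_kq_i}-\theta_k\theta_i\,\tilde H_{q_kq_i}+\mathcal E_{ki}\,,\qquad\|\mathcal E_{ki}\|\leqslant\frac{Ch^2}{(1+d)^2}\,.
\end{equation}
Both matrices are diagonalized by $e^{2\pi inq/N}$, $0\leqslant n<N$. The mode number $n$ is an integer for the cotangent kernel $S'/S$, and a half-integer for the cosecant kernel $1/S$. The eigenvalues are $-i\pi(1-2n/N)$ for $n\neq0$, and zero for $n=0$. Hence both operator norms are at most $\pi$.

\subsection*{Summing over pairs}

We multiply~\eqref{lnR} by $s_{ik}$, where $|s_{ik}|\leqslant1$, and treat the three terms in turn.

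Since $2n_qn_{q'}\leqslant n_q^2+n_{q'}^2$, the errors add up to at most $Ch^2\sum_qn_q^2$.

Let $A_q$ be the total charge of cell $q$, so that $|A_q|\leqslant n_q$. The first term sums to $\sum_k\delta_k\,\alpha_k\cdot(HA)_{q_k}$. By the Cauchy-Schwarz inequality its norm is at most
\begin{equation}
2h^2\sum_qn_q\,|(HA)_q|\ \leqslant\ 2\pi h^2\sum_qn_q^2\,.
\end{equation}

The second term sums to $-\sum_{q>q'}\tilde H_{qq'}\,\vartheta_q\cdot\vartheta_{q'}$, where $\vartheta_q=\sum_{k\in q}\alpha_k\theta_k$. Each of the at most ten components of $\vartheta_q$ has norm at most $h$. For each component $\mu$, the exponential is a sum over subsets $Q$ of cells,
\begin{equation}
\sum_Q\pm\,\mathrm{Pf}\big(\tilde H|_Q\big)\prod_{q\in Q}\vartheta^\mu_q\,,\qquad
\big|\mathrm{Pf}\big(\tilde H|_Q\big)\big|=\big|\det\tilde H|_Q\big|^{1/2}\leqslant\pi^{|Q|/2}\,.
\end{equation}
The full exponential thus has norm at most $(1+\sqrt\pi\,h)^{10N}$. Multiplying the three contributions proves~\eqref{goal}, and~\eqref{estA} follows from~\eqref{top}.

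\subsection*{The cutoff}

Fix $N$ and let $\varepsilon'=N\varepsilon/2\pi$. For small $\varepsilon$, neighbors at a distance greater than one do not feel the cutoff. For the others, eq.~\eqref{near} has the form $\hat x=y(1+z)$ with $z$ nilpotent and $\|z\|\leqslant9h^2$. Then
\begin{equation}
\chi\Big(\frac{\hat x}{\varepsilon'}\Big)=\sum_n\frac{z^n}{n!}\Big(\frac y{\varepsilon'}\Big)^n\chi^{(n)}\Big(\frac y{\varepsilon'}\Big)
\end{equation}
is a finite sum. Its norm is bounded uniformly in $\varepsilon$ and $y$, and it tends to one at fixed $y>0$. By~\eqref{top} and~\eqref{estB}, the regulated integrand is bounded by an $\varepsilon$-independent multiple of $\prod_jv_j^{\,b-1}$. By dominated convergence, the limit $\mathcal A_N$ of~\eqref{limit} equals the integral over the cells with no cutoff.

\section{Estimate of the Coulomb factor}
\label{app:coulomb}

We derive here the bound~\eqref{estB}. Let $\varphi_{z,\rho}$ be the indicator function of $[z,z+\rho]$, periodized with period $N$, minus its mean $\rho/N$. Then
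\begin{equation}\label{decomp}
-\ln\Big|2\sin\frac{\pi(x-x')}N\Big|=\int_0^\infty\frac{\di\rho}{\rho^2}\int_0^N\di z\;\varphi_{z,\rho}(x)\,\varphi_{z,\rho}(x')\,.
\end{equation}
Indeed both sides have zero mean, and for $n\neq0$ the $n$-th Fourier coefficient of the right-hand side is
\begin{equation}
\frac{N}{\pi^2n^2}\int_0^\infty\frac{\di\rho}{\rho^2}\,\sin^2\frac{\pi n\rho}N=\frac1{2|n|}\,.
\end{equation}
The range $\rho<1$ in~\eqref{decomp} contributes $w(|x-x'|)-1/N$, where $|\cdot|$ is the distance on the circle. Call $K(x-x')$ the contribution of $\rho>1$. It is continuous, and from~\eqref{w} we find $K(0)=\ln(N/2\pi)+1+1/N\leqslant\ln N$. Since $\sum_{i<k}s_{ik}\leqslant N^2/2$,
\begin{equation}\label{lnF}
\ln\mathcal F_0\ \leqslant\ -\sum_{i<k}s_{ik}\,w(|y_{ki}|)-\frac12\sum_{i,k}s_{ik}\,K(y_{ki})+\frac N2\ln N+\frac N2\,.
\end{equation}

\subsection*{Long distances}

The second sum in~\eqref{lnF} is the integral of $\big|\sum_k\alpha_k\varphi_{z,\rho}(y_k)\big|^2$. We may therefore keep only the range $2<\rho<3$. With $W=[z,z+\rho]$,
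\begin{equation}
\sum_{i,k}s_{ik}K(y_{ki})\ \geqslant\ \int_2^3\frac{\di\rho}{\rho^2}\left[\int_0^N\di z\,|A_W|^2-\frac{\rho^2}N\Big|\sum_k\alpha_k\Big|^2\right].
\end{equation}
By~\eqref{H}, $|A_W|^2$ is at least $b$ times the sum of $n_q^2$ over the cells contained in $W$. Each cell is contained in $W$ for a range of $z$ of length $\rho-1\geqslant1$. Hence
\begin{equation}\label{long}
\sum_{i,k}s_{ik}K(y_{ki})\ \geqslant\ \frac b6\sum_qn_q^2-N\,.
\end{equation}

\subsection*{Short distances}

We repeat the counting of section~\ref{sec:window}, now including the endpoints of the cells. A window of length $\rho<1$ contains at most one endpoint. If it contains none,~\eqref{count} applies. If it contains one, together with $m$ vertices, it contains $g=m$ gaps, and
\begin{equation}
\frac{m-|A_W|^2}2+\Big\lfloor\frac g2\Big\rfloor\ \leqslant\
\left\{\begin{array}{ll}m-\frac b2\,m^2&m\ \text{even}\\[2pt] m-1-\frac b2\,(m^2-1)&m\ \text{odd}\end{array}\right\}
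\ \leqslant\ (1-b)\,g\,.
\end{equation}
The last step uses $m(m-2)\geqslant0$ for even $m$, and $1-b+\frac b2(m-1)^2\geqslant0$ for odd $m$. The bound $(1-b)g$ thus holds for all windows, and integrating over them gives
\begin{equation}\label{short}
-\sum_{i<k}s_{ik}\,w(|y_{ki}|)+\sum_{(j,l)\in M}w(d_{jl})\ \leqslant\ (1-b)\sum_jw(v_j)\ \leqslant\ (b-1)\sum_j\ln v_j\,.
\end{equation}
Finally, $1/d_{jl}\leqslant e^{1+w(d_{jl})}$ and $M$ has at most $N$ pairs. Combining~\eqref{lnF},~\eqref{long} and~\eqref{short} gives~\eqref{estB}.

\begin{thebibliography}{99}

\bibitem{Sen98} A.~Sen, \emph{Tachyon condensation on the brane antibrane system}, hep-th/9805170.

\bibitem{Sen02} A.~Sen, \emph{Rolling tachyon}, hep-th/0203211.

\bibitem{LNT} F.~Larsen, A.~Naqvi and S.~Terashima, \emph{Rolling tachyons and decaying branes}, hep-th/0212248.

\bibitem{BS} A.~Bagchi and A.~Sen, \emph{Tachyon condensation on separated brane-antibrane system}, arXiv:0801.3498.

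\bibitem{IK} D.~Isra\"el and F.~Kiefer, \emph{Rolling tachyons for separated brane-antibrane systems}, arXiv:1108.5763.

\bibitem{Kiefer} F.~Kiefer, \emph{Condensation de tachyon dans le syst\`eme brane-antibrane}, PhD thesis, arXiv:1206.5736.

\bibitem{FT} A.~Fotopoulos and A.~A.~Tseytlin, \emph{On open superstring partition function in inhomogeneous rolling tachyon background}, hep-th/0310253.

\bibitem{GS} M.~B.~Green and N.~Seiberg, \emph{Contact interactions in superstring theory}, Nucl.\ Phys.\ B {\bf 299} (1988) 559.

\bibitem{GH} M.~R.~Gaberdiel and S.~Hohenegger, \emph{Manifestly supersymmetric RG flows}, arXiv:0910.5122.

\bibitem{Witten} E.~Witten, \emph{Superstring perturbation theory revisited}, arXiv:1209.5461; \emph{More on superstring perturbation theory}, arXiv:1304.2832.

\bibitem{FdL} C.~Fefferman and R.~de~la~Llave, \emph{Relativistic stability of matter I}, Rev.\ Mat.\ Iberoamericana {\bf 2} (1986) 119.

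\bibitem{Frohlich} J.~Fr\"ohlich, \emph{Classical and quantum statistical mechanics in one and two dimensions: two-component Yukawa and Coulomb systems}, Commun.\ Math.\ Phys.\ {\bf 47} (1976) 233.

\bibitem{KL} P.~Kraus and F.~Larsen, \emph{Boundary string field theory of the $D\bar D$ system}, hep-th/0012198.

\bibitem{TTU} T.~Takayanagi, S.~Terashima and T.~Uesugi, \emph{Brane-antibrane action from boundary string field theory}, hep-th/0012210.

\bibitem{KN} D.~Kutasov and V.~Niarchos, \emph{Tachyon effective actions in open string theory}, hep-th/0304045.

\end{thebibliography}

\end{document}
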